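\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Quasiradial solutions and the curve $|\nabla u|=1$]
{Quasiradial $\gamma$-harmonic functions\\ and the curve $|\nabla u|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tkachev's parametric representation of
quasiradial $\g$-harmonic functions. Along the curve $|\nabla u|=1$,
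Euler's identity turns the equation into $dw=iw\,dt$, where $t$ is
proportional to the angle of the gradient. The representation and the
admissible exponents are both read off from $w=ce^{it}$. The argument
treats $|\g|>1$ and $\g=1$ together. We also recover the description
of the algebraic solutions, and correct one of the extremal bounds
attached to it.
\end{abstract}

\maketitle

\section{Introduction}

Let $|\g|>1$ or $\g=1$. This note concerns the $\g$-harmonic equation
\begin{equation}\label{main}
L_\g[u]:=(\g-1)|\nabla u|^2\Delta u
+2\bigl(u_x^2u_{xx}+2u_xu_yu_{xy}+u_y^2u_{yy}\bigr)=0.
\end{equation}
For $|\g|>1$ it is the $p$-Laplace equation with $p=2\g/(\g-1)$, and
for $\g=1$ it is Aronsson's equation. A nonzero solution is called
\textit{quasiradial} if, in polar coordinates $z=x+iy=\rho e^{i\theta}$,
\begin{equation}\label{quasi}
u=\rho^kf(\theta),\qquad f(\theta+2\pi)=f(\theta),
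\end{equation}
where $k\geq1$, and $k>1$ when $\g=1$. We take $f$ to be of class
$C^1$, and require $u$ to be of class $C^2$ and to satisfy
\eqref{main} outside finitely many rays from the origin. Such rays are
needed when $\g=1$, as the solution $x^{4/3}-y^{4/3}$ shows.

These solutions go back to Krol' \cite{Kr} and Aronsson
\cite{Ar84,Ar86}. Their exponents form a sequence $k=k(\g,N)$,
$N=1,2,\dots$, where $k(\g,N)$ is the largest root of
\begin{equation}\label{char}
(2N-1)(\g+1)k^2-2(N^2\g+2N-1)k+N^2(\g+1)=0.
\end{equation}
The main theorem of Tkachev \cite[Theorem 3.2]{T} says that, up to a
rotation, the solution with exponent $k(\g,N)$ is given by
\begin{equation}\label{poly}
z=\mu\zeta|\zeta|^{2(N-1)}+\bar\zeta^{\,2N-1},\qquad
u=C|\zeta|^{k(2N-1)-N}\re\zeta^N,\qquad \zeta\in\mathbb{C},
\end{equation}
with an explicit constant $\mu=\mu(\g,N)$. He uses this formula to
decide which quasiradial solutions are algebraic functions.

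The proof in \cite{T} integrates the nonlinear second order equation
for $f$, and reaches \eqref{poly} through a series of trigonometric
substitutions. As noted there, the formula also follows from the
hodograph expansion of a $p$-harmonic function at a critical point,
due to Iwaniec and Manfredi \cite{IM}; see also Aronsson
\cite{Ar88,Ar89}. The leading term of that expansion is worked out by
Arroyo and Llorente \cite{AL}.

Our proof uses neither the equation for $f$ nor the inverse of the
gradient map. A homogeneous function is determined by its values on
any curve which meets each ray once, and we choose the curve
$|\nabla u|=1$ in place of the unit circle. On this curve
\eqref{main} becomes a linear equation of the first order
(Lemma~\ref{lem:key}). The idea that the angle of the gradient is the
linearizing quantity is borrowed from the hodograph method. For $\g=1$,
the level curves of $|\nabla u|$ and their support functions are also
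central to the work of Xu \cite{Xu}; see Section~\ref{sec:remarks}.

Sections~\ref{sec:sep} and~\ref{sec:N} contain the whole proof, which
quotes no earlier result. It includes the existence of the solutions,
the necessity of \eqref{char}, and the fact that \eqref{poly} is a
graph over the whole plane. Sections~\ref{sec:alg}
and~\ref{sec:series} derive the arithmetic consequences.

\section{The separation equation on the curve $|\nabla u|=1$}
\label{sec:sep}

In this section $k>1$. Put $\eps=(\g-1)/(\g+1)\geq0$ and
\begin{equation}\label{lambda}
\lambda=\sqrt{k^2-\frac{2k}{\g+1}}=\sqrt{k(k-1+\eps)},
\qquad m=\frac{k-1}{\lambda}.
\end{equation}
The quantity $m^2=\frac{k-1}{k}\cdot\frac{k-1}{k-1+\eps}$ increases
strictly from $0$ to $1$ as $k$ runs over $(1,\infty)$. Equation
\eqref{char} is a rearrangement of $N^2(k-1)^2=(N-1)^2\lambda^2$. So
for $N\geq2$ it has exactly one root greater than $1$, and
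\begin{equation}\label{mN}
k=k(\g,N)\quad\Longleftrightarrow\quad m=1-\frac1N.
\end{equation}

Let $u=\rho^kf(\theta)$ have the smoothness described in the
Introduction, and suppose that $\nabla u\ne0$ for $\rho>0$ and
$\theta$ in an open interval $I$. Since $|\nabla u|$ is homogeneous of
degree $k-1>0$, each ray $\theta\in I$ contains exactly one point
$z(\theta)$ with $|\nabla u|=1$. These points form a curve $\Gamma$.
Define continuous real functions $\ph$, $v$ of $\theta$, and a complex
function $w$, by
\begin{equation}\label{frame}
u_x-iu_y=e^{i\ph},\qquad ze^{i\ph}=ku+i\lambda v,\qquad w=u+iv
\qquad\text{on }\Gamma.
\end{equation}
The real part of the middle relation is Euler's identity
$xu_x+yu_y=ku$. Its imaginary part defines $v$, so that
$\lambda v=yu_x-xu_y=-\rho^kf'(\theta)$. Note that $w\neq0$, because
$z\ne0$. A prime denotes the derivative in $\theta$ along $\Gamma$.

\begin{lem}\label{lem:key}
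At every point of $\Gamma$ near which $u$ is of class $C^2$,
\begin{equation}\label{key}
(k-1)w'-i\lambda\ph'w=\frac{i\rho^2}{(\g+1)\lambda}\,L_\g[u].
\end{equation}
Consequently, $u$ solves \eqref{main} in the sector $\theta\in I$ if
and only if $we^{-i\ph/m}$ is constant on $\Gamma$.
\end{lem}

\begin{proof}
A rotation of the plane changes neither side of \eqref{key}, so we may
assume that $\ph=0$ at the given point. There $\nabla u=(1,0)$,
$x=ku$, $x'=u'$, and $L_\g[u]=(\g+1)(u_{xx}+\eps u_{yy})$.
Differentiating $z=e^{-i\ph}(ku+i\lambda v)$ gives
\[
x'=ku'+\lambda v\ph',\qquad y'=\lambda v'-ku\ph'.
\]
As $x'=u'$, the first of these relations is the real part of
\eqref{key}.

Next apply Euler's identity to $u_x$ and $u_y$, and differentiate
$u_x=\cos\ph$, $u_y=-\sin\ph$ along $\Gamma$:
\begin{align*}
xu_{xx}+yu_{xy}&=k-1, & xu_{xy}+yu_{yy}&=0,\\
x'u_{xx}+y'u_{xy}&=0, & x'u_{xy}+y'u_{yy}&=-\ph'.
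\end{align*}
Since $xy'-yx'=\rho^2$, the left pair gives $\rho^2u_{xx}=(k-1)y'$ and
the right pair gives $\rho^2u_{yy}=-ku\ph'$. Hence
\[
\rho^2(u_{xx}+\eps u_{yy})=(k-1)\lambda v'-k(k-1+\eps)u\ph'
=\lambda\bigl((k-1)v'-\lambda u\ph'\bigr),
\]
which is the imaginary part of \eqref{key}.

Being homogeneous, $L_\g[u]$ vanishes on a ray exactly when it vanishes
at the point of $\Gamma$ on that ray. By \eqref{key} this means that
$(we^{-i\ph/m})'=0$. The last assertion follows, since $we^{-i\ph/m}$
is continuous across the exceptional rays.
\end{proof}

\section{$N$-solutions}\label{sec:N}

\begin{defn}
An \textit{$N$-solution} is a quasiradial solution with exponent
$k(\g,N)$. It is \textit{basic} if $f'(0)=0$.
\end{defn}

\begin{thm}\label{thm:main}
Let $|\g|>1$ and $N\geq1$, or let $\g=1$ and $N\geq2$. Put $k=k(\g,N)$
and define $\lambda$ by \eqref{lambda}. For every real $C\neq0$ the
formulas
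\begin{equation}\label{rep}
\begin{split}
x&=h^{2N-1}\bigl((k+\lambda)\cos\tau+(k-\lambda)\cos(2N-1)\tau\bigr),\\
y&=h^{2N-1}\bigl((k+\lambda)\sin\tau-(k-\lambda)\sin(2N-1)\tau\bigr),\\
u&=Ch^{k(2N-1)}\cos N\tau,
\end{split}
\end{equation}
where $h\geq0$ and $\tau\in[0,2\pi]$, define a function
$u\in C^1(\R^2)$. It is real analytic outside the origin if $|\g|>1$,
and outside $2N$ rays if $\g=1$. These functions are precisely the
basic $N$-solutions. Every quasiradial solution is obtained from one of
them, for some $N$, by a rotation of the plane.
\end{thm}

\begin{proof}
We begin with $k>1$. Put
\[
Z(t)=e^{-imt}(k\cos t+i\lambda\sin t).
\]
The second factor runs around an ellipse, so $\arg Z$ gains
$2\pi(1-m)$ when $t$ gains $2\pi$. If $m=1-1/N$, then
$2Z(N\tau)=(k+\lambda)e^{i\tau}+(k-\lambda)e^{-i(2N-1)\tau}$. Thus,
with $t=N\tau$ and $s=2h^{2N-1}$, formulas \eqref{rep} say that up to a
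constant factor in $u$,
\begin{equation}\label{short}
z=sZ(t),\qquad u=s^k\cos t.
\end{equation}

\smallskip
\textit{Every solution has this form.} Let $u$ be a quasiradial
solution, and let $I$ be a maximal interval on which $\nabla u\neq0$.
By Lemma~\ref{lem:key}, we have $w=ce^{it}$ and $\ph=mt-\alpha$, where
$c>0$ and $\alpha$ are constants and $t$ is a continuous function of
$\theta$. So \eqref{frame} reads
\begin{equation}\label{curve}
z=ce^{i\alpha}Z(t),\qquad u=c\cos t\qquad\text{on }\Gamma.
\end{equation}
In particular $\Gamma$ is bounded. Hence
$|\nabla u(e^{i\theta})|=|z(\theta)|^{1-k}$ stays away from zero on
$I$, and maximality forces $I=\R$.

When $\theta$ gains $2\pi$, the function $w$ returns to its value, so
$t$ gains $2\pi N$ for some integer $N$. Comparing arguments in
\eqref{curve} gives $N(1-m)=1$. Therefore $N\geq2$, and $k=k(\g,N)$ by
\eqref{mN}. By homogeneity, \eqref{curve} is \eqref{short} up to the
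rotation $e^{i\alpha}$ and the factor $c^{1-k}$ in $u$.

If $u$ is basic, then $w$ is real at $\theta=0$. Changing the sign of
$u$ if necessary, we may take $t=0$ there. Then
$cke^{i\alpha}=z(0)>0$, so the rotation is trivial.

\smallskip
\textit{The formulas define a solution.} Let $m=1-1/N$. Since
$m\lambda=k-1$ and $\lambda-mk=k\eps/\lambda$, we have
\[
e^{imt}Z'(t)=-\sin t+\frac{ik\eps}{\lambda}\cos t,\qquad
\im(\overline{Z}Z')=\lambda\sin^2t+\frac{k^2\eps}{\lambda}\cos^2t.
\]
The last quantity is positive unless $\g=1$ and $t\in\pi\Z$. So
$\arg Z$ increases strictly, and it gains $2\pi$ over the period
$2\pi N$ of $Z$. The closed curve $Z$ therefore meets each ray exactly
once, and \eqref{short} defines a continuous function $u$ on the plane,
homogeneous of degree $k$. It is real analytic wherever the Jacobian
$s\im(\overline{Z}Z')$ is nonzero. At such points
\[
du=s^{k-1}(k\cos t\,ds-s\sin t\,dt)=s^{k-1}\re(e^{imt}dz),
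\]
that is, $u_x-iu_y=s^{k-1}e^{imt}$. This expression is continuous in
the whole plane, and the excluded set is the origin or a union of $2N$
rays. Hence $u\in C^1(\R^2)$ and the expression is valid everywhere.

It follows that $\Gamma$ is the curve $s=1$, with $\ph=mt$ and
$w=e^{it}$. By Lemma~\ref{lem:key}, $u$ is a solution. It is basic
because $\theta=0$ and $v=0$ at $t=0$.

\smallskip
\textit{The case $k=1$.} Here $|\g|>1$, so $\eps>0$, and $k(\g,1)=1$.
We have
\[
\rho L_\g[\rho f]=(\g+1)(f'^2+\eps f^2)(f''+f).
\]
The gradient $e^{i\theta}(f+if')$ has derivative
$ie^{i\theta}(f''+f)$, so for a solution it is locally constant where
it is nonzero. By continuity it is constant. Thus the solutions are the
linear functions, and the basic ones are the multiples of $x$. This
agrees with \eqref{rep}, which for $N=1$ reads $x=2h\cos\tau$,
$y=2\lambda h\sin\tau$, $u=Ch\cos\tau$.
\end{proof}

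\begin{cor}\label{cor:poly}
The basic $N$-solutions are given by \eqref{poly}, where
\begin{equation}\label{mu}
\mu=\frac{k+\lambda}{k-\lambda}=N\g+\sgn(\g)\sqrt{N^2\g^2-2N+1},
\qquad k=\frac{N(\mu+1)}{\mu+2N-1}.
\end{equation}
\end{cor}

\begin{proof}
Define $\mu$ by the first equality, and substitute
$\zeta=(k-\lambda)^{1/(2N-1)}he^{i\tau}$ in \eqref{rep}, taking the
real root. This gives \eqref{poly}, with a new constant $C$. The
relations $N(k-1)=(N-1)\lambda$ and \eqref{lambda} can be written as
\[
2N=(k+\lambda)+(2N-1)(k-\lambda),\qquad
\g+1=\frac1{k+\lambda}+\frac1{k-\lambda}.
\]
The first gives the formula for $k$. Their product shows that $\mu$ is
a root of $F(X)=X^2-2N\g X+2N-1$. Now $|\mu|>1$, while
$F(1)F(-1)=4N^2(1-\g^2)\leq0$. So $\mu$ is the root of larger modulus.
\end{proof}

For example, $\g=1$ and $N=2$ give $k=4/3$ and $\lambda=2/3$. Then
$\Gamma$ is an astroid, $z=\frac83h^3(\cos^3\tau+i\sin^3\tau)$, and
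$u=Ch^4(\cos^4\tau-\sin^4\tau)$ is a multiple of $x^{4/3}-y^{4/3}$.

\section{Algebraic $N$-solutions}\label{sec:alg}

A function $u$ is \textit{algebraic} if $P(x,y,u)\equiv0$ for some
nonzero polynomial $P$. The results of this section are those of
\cite[Section 5]{T}, with the Diophantine condition put in a form which
shortens the estimates. Throughout, $N\geq2$.

\begin{lem}\label{lem:alg}
An $N$-solution is algebraic if and only if $k\in\Q$, or equivalently
$\mu\in\Q$. In that case $\g\in\Q$.
\end{lem}

\begin{proof}
We may assume that $u$ is basic. If $k$ is rational with denominator
$d$, then by \eqref{poly} the functions $x$, $y$, $u^{2d}$ are three
polynomials in the two variables $\re\zeta$, $\im\zeta$. So they are
algebraically dependent.

Let $k$ be irrational and $\sum P_{ab}(x,y)u^b\equiv0$, where $P_{ab}$
is a homogeneous polynomial of degree $a$. The terms are homogeneous of
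the distinct degrees $a+bk$, so each vanishes identically. Since
$u\neq0$ on an open set, every $P_{ab}$ is zero.

The remaining assertions follow from $\lambda=N(k-1)/(N-1)$,
\eqref{mu} and $F(\mu)=0$.
\end{proof}

For $\g=1$ we have $\mu=2N-1$, so every $N$-solution is algebraic. In
the rest of this section and in the next, $|\g|=p/q>1$, where $p$ and
$q$ are coprime positive integers.

\begin{thm}\label{thm:alg}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] the $N$-solutions are algebraic;
\item[(ii)] $D=N^2p^2-(2N-1)q^2$ is the square of an integer;
\item[(iii)] there is an integer $j$, $0<j<q$, such that
\begin{equation}\label{dio}
2N(q^2-pj)=q^2-j^2.
\end{equation}
\end{enumerate}
For a given $\g$ only finitely many $N$ satisfy them; namely,
\[
N<\frac{q^2(p^2+2-q^2)}{2p^2}.
\]
\end{thm}

\begin{proof}
Since $|\mu|=(Np+\sqrt D)/q$, Lemma~\ref{lem:alg} shows that (i) and
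(ii) are equivalent. Equation \eqref{dio} is $j^2-2Npj+(2N-1)q^2=0$,
with roots $Np\pm\sqrt D$. This quadratic is positive at $0$ and
negative at $q$, so its smaller root lies in $(0,q)$. Hence (ii) and
(iii) are equivalent.

By \eqref{dio}, $r=q^2-pj$ is a positive integer. Substituting
$j=(q^2-r)/p$, we get
\[
2Np^2=\frac{q^2(p^2-q^2)}{r}+2q^2-r<q^2(p^2+2-q^2).\qedhere
\]
\end{proof}

Condition (iii) cannot hold for $q=1$, which rules out all integers
$\g$ with $|\g|>1$. Writing $\sigma=j/q$ in \eqref{dio}, we see that
the values $|\g|>1$ with algebraic $N$-solutions are exactly
\[
|\g|=\frac{2N-1+\sigma^2}{2N\sigma},\qquad \sigma\in\Q\cap(0,1).
\]

\section{Maximal and minimal series}\label{sec:series}

\begin{prop}
If the $N$-solutions for $|\g|=p/q>1$ are algebraic and $N\geq2$, then
\[
q+2\leq p\leq q^2-1.
\]
The lower bound is attained exactly by the series $q=2N+1$, $p=2N+3$.
The upper bound is attained exactly by the series $p=2N=q^2-1$ with odd
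$q\geq3$. For even $q$ one has $p\leq(q^2-2)/2$.
\end{prop}

\begin{proof}
Keep $j$ and $r$ as above. By \eqref{dio}, $n=q-j$ is even and
positive. We have $p=(q^2-r)/j\leq q^2-1$, with equality only for
$j=r=1$, and then \eqref{dio} reads $2N=q^2-1$. If $q$ is even, so are
$j$ and $r$, whence $p\leq(q^2-2)/2$.

Put $\delta=p-q$. Then $r=q(n-\delta)+\delta n$, and
$4r\leq2Nr=n(2q-n)<2qn$. Hence $n-\delta<n/2$, that is,
$2\leq n<2\delta$. So $\delta\geq2$. If $\delta=2$, then $n=2$, $r=4$,
and \eqref{dio} reads $q=2N+1$.

Conversely, the two series satisfy \eqref{dio} with $j=q-2$ and $j=1$
respectively.
\end{proof}

The lower bound and the bound for even $q$ are due to Tkachev.
Proposition~6.1 in the arXiv version of \cite{T} gives the general
upper bound as $q^2-2$, and this has to be replaced by $q^2-1$. The
first example is $\g=8/3$, $N=4$, for which $D=31^2$, $\mu=21$ and
$k=22/7$.

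\section{Concluding remarks}\label{sec:remarks}

In the proof above, the single formula $w=ce^{it}$ takes the place of
four stages of the argument in \cite{T}. Its modulus is the first
integral
$(f'^2+k^2f^2)^k=\mathrm{const}\cdot(f'^2+\lambda^2f^2)^{k-1}$. Its
argument gives the period, with no integral to evaluate. It holds on
all of $\Gamma$, so the turning points of $f$ need no separate study.
Finally, inserted in \eqref{frame}, it gives $x$ and $y$ without any
elimination of the polar angle.

The hodograph method makes $\nabla u$ the independent variable. One has
to justify this change, transform and solve the equation, and return to
$u$. In \cite{IM,AL} this is done through the quasiregularity of the
complex gradient, its Sto\"ilow factorization and a series expansion.
That approach describes all critical points of $p$-harmonic functions,
which ours does not. For homogeneous solutions Lemma~\ref{lem:key}
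makes the change of variables unnecessary: $\ph$ remains a function of
$\theta$, and we never need to know that $\ph'$ or the Hessian
determinant is nonzero. The Jacobian in our existence argument is, up
to parametrization, the one computed in \cite[Section 5]{AL}.

When $\g=1$, the curve $\Gamma$ is a hypocycloid whose arcs are
streamlines of $u$, and $\lambda v$ is its support function up to sign.
The fact that this support function is a sinusoid in the tangent angle
appears in \cite[Introduction and Example 4.3]{Xu}. For $|\g|>1$ the
curve is no longer a streamline, and \eqref{frame} uses the frame of
the gradient in place of the tangent frame.

\end{document}
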